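# Exact threshold for ferromagnetism in the two dimensional $t$-$t'$ Hubbard model at the Van Hove density as $t'\to t/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorously the leading-order phase diagram of the infinite square-lattice Hubbard model at the Van Hove density for $R=2t'/t\to1$. In units of $t\sqrt{1-R}/\ln[1/(1-R)]$, the ground state is asymptotically unpolarized for $U<U_-\approx50.7$. For $U>U_+\approx60.4$ it is fully polarized, both in a vanishing field and, at zero field, in regions containing a diverging number of electrons. The two phases coexist in between. Both constants are exact, and follow from a proof that the convex envelope of the Stoner energy becomes exact in this limit. Up to $U_s\approx62.3$ a spiral lies below the uniform saturated state, so that local polarization is complete before saturation is possible.

PACS: 75.10.Lp, 71.10.Fd, 71.27.+a

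---

At what strength a local repulsion magnetizes a band of itinerant electrons is one of the oldest questions of many-body theory. Stoner's answer [1] neglects the correlations between opposite spins, which usually change it drastically [2]. The classic proofs of ferromagnetism (FM) require a single hole at infinite repulsion [3] or specially constructed lattices [4]. For the square lattice with hoppings $t$ and $t'$, Hlubina, Sorella, and Guinea [5] found FM at the Van Hove (VH) density for $R=2t'/t=0.94$, using quantum Monte Carlo on finite clusters and the $T$-matrix approximation. Other $T$-matrix [6,7] and renormalization-group [8] studies support FM near $R=1$. Partial polarization, spirals and phase separation complicate its boundary [6,9], and diagrammatic Monte Carlo finds no instability at a single saddle point down to the lowest accessible temperatures [10]. These methods do not locate the transition with a controlled error, while the rigorous weak-coupling and low-density estimates [11] do not reach it. In this Letter we locate it exactly for $R\to1$.

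The model is defined on a periodic lattice of $L=l\times l$ sites by

$$H=T+UD,\qquad T=\sum_{{\bf k},\sigma}e_{\bf k}c^\dagger_{{\bf k}\sigma}c_{{\bf k}\sigma},\qquad D=\sum_r n_{r\uparrow}n_{r\downarrow}.\tag{1}$$

We set $t=1$, $\delta=1-R$, $\lambda=\ln(1/\delta)$, and $E_0=4\delta$. Measured from the band bottom, the dispersion $-2(\cos k_x+\cos k_y)+4t'\cos k_x\cos k_y$ becomes

$$e_{\bf k}=E_0\Big(\sin^2\frac{k_x}2+\sin^2\frac{k_y}2\Big)+8R\sin^2\frac{k_x}2\sin^2\frac{k_y}2 .$$

Its saddle points have energy $E_0$. Let $|A|$ be the fraction of the Brillouin zone covered by a set $A$, and put $\nu=|\{e\le E_0\}|$. The VH density is $2\nu$. We always take $l\to\infty$ first and $\delta\to0$ afterwards. The constants $C$ and $c$ depend on neither.

The low-energy states lie along the two axes. Put $\kappa=\sqrt{2E_0}$ and $v=|k_xk_y|/\kappa$. Then $e\ge cE_0v^2$ everywhere, and

$$|\{v\le y\}|=\frac{\kappa y}{\pi^2}\Big[1+\ln\frac{\pi^2}{\kappa y}\Big]\qquad(\kappa y\le\pi^2).\tag{2}$$

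The part of $\{v\le C\}$ with $\max(|k_x|,|k_y|)>1/\lambda$ has measure $O(\kappa\ln\lambda)$. On the remaining part, $\sqrt{e/E_0}=v+O(1/\lambda)$. Hence, for bounded $y$,

$$|\{e\le y^2E_0\}|=\nu\Big[y+O\Big(\frac{\ln\lambda}\lambda\Big)\Big],\qquad \nu=\frac{\sqrt{2\delta}\,\lambda}{\pi^2}\Big[1+O\Big(\frac{\ln\lambda}\lambda\Big)\Big].\tag{3}$$

This is the known band-bottom singularity [7,12]. Equation (2) also gives $|\{v\le y\}|\le C\nu y$ for all $y\ge1$.

Let us first solve the problem in mean field theory. We measure densities in units of $\nu$, so that $x_\sigma=N_\sigma/\nu L$, and keep fixed the coupling

$$u=U\nu/E_0>0,\qquad\text{i.e.}\qquad U\simeq2\sqrt2\,\pi^2u\,\sqrt\delta/\lambda .\tag{4}$$

By (3), a product of two Fermi seas has energy per site $E_0\nu[f+O(\ln\lambda/\lambda)]$, where

$$f(x_\uparrow,x_\downarrow)=\tfrac13(x_\uparrow^3+x_\downarrow^3)+ux_\uparrow x_\downarrow=\tfrac13\rho^3+(u-\rho)x_\uparrow x_\downarrow,\qquad\rho=x_\uparrow+x_\downarrow .$$

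Let $\varphi(\rho)$ be the minimum of $f$ at fixed $\rho$. For $\rho<u$ it is reached only at full polarization, and $\varphi=\rho^3/3$. For $\rho>u$ it is reached only at zero polarization, and $\varphi=\rho^3/12+u\rho^2/4$.

The two branches are strictly convex and meet in a concave kink. The convex envelope $\varphi_c$ bridges the kink by a common tangent, whose endpoints we write as $\rho_F$ and $\rho_P=2uz$. Equality of slopes gives $\rho_F=u\sqrt{z(1+z)}$. Equality of intercepts gives $2[z(1+z)]^{3/2}=4z^3+3z^2$, that is,

$$12z^3+12z^2-3z-4=0 .$$

The only positive root is $z\approx0.55111$. The VH density $\rho=2$ lies on the tangent when $u$ is between

$$u_-=1/z\approx1.8145\qquad\text{and}\qquad u_+=2/\sqrt{z(1+z)}\approx2.1632 .\tag{5}$$

The mean-field solution thus assigns the following distribution to the density $\rho$ and the magnetization $m=|x_\uparrow-x_\downarrow|$:

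$$(\rho,m)=\begin{cases}(2,0),&u\le u_-,\\[2pt] (\rho_F,\rho_F)\ \text{with weight }\dfrac{\rho_P-2}{\rho_P-\rho_F},\ \text{and }(\rho_P,0)\text{ otherwise},&u_-<u<u_+,\\[2pt] (2,2),&u\ge u_+ .\end{cases}\tag{6}$$

An overbar will denote an average over (6). We prove three statements about the full Hamiltonian (1).

**(A)** *Let $F$ be the convex envelope of $f$ on the quadrant $x_\sigma\ge0$. For bounded $x_\sigma$, the ground-state energy per site is $E_0\nu\,[F(x_\uparrow,x_\downarrow)+O(\lambda^{-1/20})]$.*

**(B)** *At the VH density, a ground state of total spin $S$ has $2S/N\le\overline m/2+o(1)$. If $-h(N_\uparrow-N_\downarrow)$ is added to $H$, with $\lambda^{-1/20}\ll h/E_0\ll1$, then $(N_\uparrow-N_\downarrow)/N\to\overline m/2$. At $h=0$, let $N_B$ and ${\bf S}_B$ be the charge and spin in a square $B$ of side $\ell=\lfloor\delta^{-\gamma}\rfloor$, with $\frac14<\gamma<\frac12$. In every ground state, after averaging over the position of $B$,*

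$$\frac{\langle N_B^2\rangle}{(\nu\ell^2)^2}\to\overline{\rho^2},\qquad\frac{4\langle{\bf S}_B^2\rangle}{(\nu\ell^2)^2}\to\overline{m^2}.\tag{7}$$

**(C)** *At the VH density, for $u<u_s=\frac32+16/(12+9\ln3)\approx2.2310$ and small $\delta$, the ratio $2S/N$ of the ground states stays away from $1$ as $l\to\infty$.*

The square $B$ contains on average $2\nu\ell^2\to\infty$ electrons. According to (7), it is fully polarized for $u\ge u_+$ and unpolarized for $u\le u_-$. In between, its density has the macroscopic variance $(2-\rho_F)(\rho_P-2)$ of a two-phase mixture. Equation (4) converts $u_-$, $u_+$, $u_s$ into the values quoted in the abstract.

The upper bound in (A) is elementary. The function $F$ is nondecreasing in each argument, because shrinking one coordinate in all points of a mixture lowers $f$. It is also locally Lipschitz, as one sees by shifting all points of an optimal mixture, whose third moments are bounded by $3F$. On the axes $F=f$. Elsewhere the points of an optimal mixture touch a supporting plane of bounded slope, so they are bounded and (3) applies to them. Placing the corresponding Fermi seas in adjacent macroscopic regions proves the upper bound.

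Since $U>0$, it follows that all ground states considered here satisfy

$$\langle T\rangle\le CE_0\nu L.\tag{8}$$

The lower bound will hold for every state $\psi$ obeying (8).

The idea is to cut the region of small $v$ into many patches, between which only direct and exchange scattering matter. Patches have long been used as the components of a large-$N$ model in renormalization theory [13]. Here they yield a nonperturbative inequality. Define

$$M=\lceil\lambda^{1/10}\rceil,\quad\eta=M^{-2},\quad b=\sqrt\lambda,\quad K=\lfloor b/2\rfloor-2,\quad X_J=e^{-Jb},\quad Y_J=\kappa\eta/X_J .$$

For $1\le J\le K$ and $1\le i\le M^3-1$, the tile $\tau=(J,i)$ is the set

$$\lambda X_{J+1}\le|k_x|\le X_J,\qquad i\eta+\eta^3\le v\le(i+1)\eta .$$

The tiles with a given $J$ form the block $\Omega_J$, and $\Omega$ is the union of all blocks. In $\Omega_J$ we have $Y_J\le|k_y|\le\lambda^{-1/2}Y_{J+1}$. Since $X_1,Y_{K+1}\le e^{-b}$, there is no umklapp within $\Omega$, and $e\ge(1-1/\lambda)E_0(i\eta)^2$ on the tile $(J,i)$.

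All tiles have the same measure $w=\kappa(\eta-\eta^3)(b-\ln\lambda)/\pi^2$. On a finite lattice we remove $o(L)$ momenta so that they contain equally many points. Writing $\omega=\eta/K$ and $\nu'=w/\omega$, we obtain from (2) and (3)

$$\nu'=\nu[1+O(M^{-4})],\qquad|\{v\le M\}\setminus\Omega|\le C\nu M^{-2}.\tag{9}$$

Let $d_{r\sigma}=L^{-1/2}\sum_{{\bf k}\in\Omega}e^{i{\bf k}\cdot r}c_{{\bf k}\sigma}$, and define $d^J$ and $d^\tau$ in the same way for a block and a tile. The squared operator norm of such a filtered field equals the measure of its momentum set. For an operator field $A(r)$ we write

$$\mathbb E A=L^{-1}\sum_r\langle\psi|A(r)|\psi\rangle,\qquad\|A\|_\psi^2=\mathbb E A^\dagger A .$$

By Parseval's identity, fields with disjoint Fourier supports are orthogonal in this norm. The lower bound takes four steps.

**1) Removal of the states outside $\Omega$.** We decompose into energy shells, in the spirit of Ref. [14]. For $j\ge0$ let $d^{(j)}$ be the field filtered to $\{v\le2^jM\}$. Put $d^{(-1)}=d$ and $\Delta^{(j)}=d^{(j)}-d^{(j-1)}$. Then

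$$\|\Delta^{(j)}\|_\psi^2\le C\nu\,4^{-j}M^{-2},\tag{10}$$

by (9) for $j=0$ and by (8) for $j\ge1$. In particular, only $O(\nu LM^{-2})$ electrons lie outside $\Omega$.

For any two site-spin labels 1 and 2,

$$d^{(j)}_2d^{(j)}_1-d^{(j-1)}_2d^{(j-1)}_1=d^{(j)}_2\Delta^{(j)}_1-d^{(j-1)}_1\Delta^{(j)}_2 .$$

We bound the left factor of each product on the right by its operator norm, which is at most $(C\nu2^jM)^{1/2}$, and sum over $j$. Uniformly in the displacement $r'$ and in the spins, this gives

$$\|c_{r+r',\sigma'}c_{r\sigma}-d_{r+r',\sigma'}d_{r\sigma}\|_\psi\le C\nu M^{-1/2},\qquad\|c_{r+r',\sigma'}c_{r\sigma}\|_\psi\le C\nu .\tag{11}$$

The second bound follows from the same sum started at the filter $\{v\le1\}$. Therefore

$$\langle D\rangle/L=\|d_\downarrow d_\uparrow\|^2_\psi+O(\nu^2M^{-1/2}).$$

**2) Separation of pairs of blocks.** If ${\bf k}\in\Omega_J$ and ${\bf k}'\in\Omega_{J'}$ with $J<J'$, then ${\bf q}={\bf k}\pm{\bf k}'$ satisfies

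$$2X_{J+1}<|q_x|\le2X_J,\qquad Y_{J'}/2<|q_y|\le Y_{J'+1}/2 .\tag{12}$$

Thus ${\bf q}$ determines both $J$ and $J'$. Two momenta from the same block $I$ give instead

$$|q_x|\le2X_I,\qquad|q_y|\le Y_{I+1}/2 .\tag{13}$$

No ${\bf q}$ satisfies both (12) and (13), since this would require $J'\le I\le J$.

It follows that the fields $\Pi_{JJ'}=d^J_\downarrow d^{J'}_\uparrow+d^{J'}_\downarrow d^J_\uparrow$, $J<J'$, are orthogonal to each other and to $\sum_Id^I_\downarrow d^I_\uparrow$. The last field contains the Cooper channel, and dropping its positive contribution can only lower the energy.

Let $O^J_\alpha=\frac12d^{J\dagger}\sigma_\alpha d^J$, where $\sigma_0=1$ and $\sigma_{1,2,3}$ are the Pauli matrices. Then

$$\Pi_{JJ'}^\dagger\Pi_{JJ'}=2(O_0^JO_0^{J'}-{\bf O}^J\cdot{\bf O}^{J'}),\qquad\|O^J_\alpha\|\le|\Omega_J|\le C\nu M/K .$$

Summing over $J<J'$ and restoring the diagonal terms yields

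$$\|d_\downarrow d_\uparrow\|_\psi^2\ge\mathbb E\Big[\Big(\sum_JO^J_0\Big)^2-\Big(\sum_J{\bf O}^J\Big)^2\Big]-C\nu^2M^2/K .\tag{14}$$

**3) Removal of the scattering between tiles.** At a fixed site $r$, the operators $a_{\tau\sigma}=d^\tau_{r\sigma}/\sqrt w$ are independent canonical fermions. Define

$$s_{\tau\alpha}=\tfrac12a^\dagger_\tau\sigma_\alpha a_\tau,\qquad s_\alpha=\omega\sum_\tau s_{\tau\alpha}.$$

Then $\sum_JO^J_\alpha=\nu's_\alpha+\sum_JZ^J_\alpha$, where $Z^J_\alpha$ collects the terms connecting different tiles of $\Omega_J$. Its operator norm is at most $2|\Omega_J|$.

For ${\bf k},{\bf k}'$ in two such tiles and ${\bf q}={\bf k}-{\bf k}'$,

$$\kappa\eta^3\le|k_xk_y-k_x'k_y'|\le Y_{J+1}|q_x|+X_J|q_y| .$$

Hence $|q_x|\ge\eta^2X_{J+1}/2$ or $|q_y|\ge\eta^2Y_J/2$. Together with (13) and $\eta^2\gg e^{-b}$, this confines the Fourier support of $Z^J_\alpha$ to

$$\{2X_{J+2}<|q_x|\le2X_J\}\ \cup\ \{Y_{J-1}/2<|q_y|\le Y_{J+1}/2\}.$$

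A given ${\bf q}$ belongs to at most four of these sets. The Cauchy-Schwarz inequality at each ${\bf q}$ therefore gives

$$\Big\|\sum_JZ^J_\alpha\Big\|_\psi^2\le4\sum_J\|Z_\alpha^J\|^2_\psi\le C\nu^2M^2/K .\tag{15}$$

Since $\|s_\alpha\|\le M$, omitting the $Z^J_\alpha$ in (14) costs at most $C\nu^2M^2K^{-1/2}\le C\nu^2M^{-1/2}$. We arrive at

$$\langle D\rangle/\nu^2L\ge\mathbb E(s_0^2-{\bf s}^2)-CM^{-1/2}.\tag{16}$$

**4) Solution of the local problem.** Let $n_\tau=2s_{\tau0}$, and let $p_\tau$ project onto $n_\tau=1$. At each site define the commuting operators

$$x^J_+=\eta\,\#\{i:n_{(J,i)}\ge1\},\qquad x^J_-=\eta\,\#\{i:n_{(J,i)}=2\},\qquad x_\pm=K^{-1}\sum_Jx^J_\pm .$$

We now use $\rho$ and $m$ for the operators $\rho=x_++x_-=2s_0$ and $m=x_+-x_-=\omega\sum_\tau p_\tau\le M$.

For $\tau\ne\tau'$, the operator $Q_{\tau\tau'}=\frac14p_\tau p_{\tau'}-{\bf s}_\tau\cdot{\bf s}_{\tau'}$ is the projector onto a singlet. Thus $Q=\omega^2\sum_{\tau\neq\tau'}Q_{\tau\tau'}\ge0$. Using ${\bf s}_\tau^2=\frac34p_\tau$, we find

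$${\bf s}^2=\tfrac14m^2-Q+\tfrac12\omega m,\qquad s_0^2-{\bf s}^2=x_+x_-+Q-\tfrac12\omega m .\tag{17}$$

The terms $\omega m\le1/MK$ are negligible.

The kinetic energy can be expressed through the same variables, because $w\sum_rn_\tau(r)$ is exactly the number of electrons in the tile $\tau$. Any $n$ distinct positive integers have a sum of squares at least $n^3/3$. Hence

$$\langle T\rangle/L\ge(1-1/\lambda)E_0\nu'\;\mathbb E\,K^{-1}\sum_{J,\pm}\tfrac13(x^J_\pm)^3 .$$

For $x,y\ge0$ we have $y^3\ge x^3+3x^2(y-x)+|y-x|^3$. We apply this with $y=x^J_\pm$ and $x=x_\pm$, and combine it with (8), (9), (16) and (17). The result is our basic inequality,

$$\frac{\langle H\rangle}{E_0\nu L}\ge\mathbb E\Big[f(x_+,x_-)+\tfrac13W+uQ\Big]-CM^{-1/2},\qquad W=K^{-1}\sum_{J,\pm}|x^J_\pm-x_\pm|^3 .\tag{18}$$

Statement (A) now follows. Let $x'_\sigma$ be the number of spin-$\sigma$ electrons in $\Omega$, divided by $\nu'L$. By (9) and (10), $x'_\sigma=x_\sigma+O(M^{-2})$. Moreover,

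$$\mathbb E\rho=x'_\uparrow+x'_\downarrow,\qquad\mathbb Em\ge|x'_\uparrow-x'_\downarrow| .\tag{19}$$

Jensen's inequality and the symmetry of the convex function $F$ give

$$\mathbb Ef\ge F(\mathbb Ex_+,\mathbb Ex_-)\ge F(x'_\uparrow,x'_\downarrow).$$

Since $F$ is locally Lipschitz and $M^{-1/2}\le\lambda^{-1/20}$, this is the required lower bound.

To obtain the magnetization at the VH density, put

$$g=f(x_+,x_-)-\varphi_c(2)-\varphi_c'(2)(\rho-2).$$

This function is nonnegative and grows cubically. It vanishes only at $(\rho,m)=(2,0)$ for $u<u_-$, only at $(2,2)$ for $u>u_+$, and otherwise only at $(\rho_F,\rho_F)$ and $(\rho_P,0)$. Let $\zeta=h/E_0$, with $\zeta=0$ allowed. Comparing (18) with the trial mixture (6), polarized along the field, we find for any ground state

$$\mathbb E\big[g+\tfrac13W+uQ\big]+\zeta\,\big[\overline m-(x_\uparrow-x_\downarrow)\big]\le CM^{-1/2}.\tag{20}$$

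When $\zeta\to0$, each of $\mathbb Eg$, $\mathbb EW$ and $\mathbb EQ$ tends to zero. The joint distribution of $\rho$ and $m$ then concentrates on the zeros of $g$, with weights fixed by $\mathbb E\rho\to2$. It therefore converges to (6), and the cubic growth of $g$ ensures convergence of the first and second moments.

By (19), $x_\uparrow-x_\downarrow\le\overline m+o(1)$. At $h=0$, applied to the member of a multiplet with $S^z=S$, this is the bound on $S$. For $\zeta\gg M^{-1/2}$, Eq. (20) also gives $x_\uparrow-x_\downarrow\ge\overline m-o(1)$. This proves the first two assertions of (B).

We turn to the zero-field correlations (7). Let $[A](r)$ be the average of a field $A$ over the square $B$ with corner $r$. Put $O_\alpha=\frac12c^\dagger\sigma_\alpha c$ and $\tilde O_\alpha=\frac12d^\dagger\sigma_\alpha d$. We need $\|[O_\alpha]\|_\psi^2$, since $N_B=2\ell^2[O_0]$ and ${\bf S}_B=\ell^2[{\bf O}]$.

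The normal-ordered part of this quantity is a bounded quadratic form in the pair amplitudes of (11). It therefore changes by $O(\nu^2M^{-1/2})$ when $c$ is replaced by $d$. For either field, the remaining contraction lies between $0$ and $N/4L\ell^2=o(\nu^2)$. For $d$ this follows from $P1_BP1_BP\le P1_BP$, where $P$ projects onto $\Omega$. Thus $\|[O_\alpha]\|^2_\psi=\|[\tilde O_\alpha]\|^2_\psi+o(\nu^2)$.

The part of $\tilde O_\alpha$ connecting different blocks has operator norm at most $C\nu M$. By (12), its Fourier components have $|q_xq_y|>\kappa\eta$. Averaging over $B$ multiplies them by a factor of modulus at most $\pi/(\ell\sqrt{\kappa\eta})\le CM\delta^{\gamma-1/4}$, so this part contributes $o(\nu)$. With (15) we conclude that

$$\|[\tilde O_\alpha]-\nu'[s_\alpha]\|_\psi=o(\nu).\tag{21}$$

It remains to show that $s_\alpha(r)$ is nearly constant on $B$. Choose $\gamma<\gamma'<\frac12$, and let $G$ be the set of blocks with $X_J\le\delta^{\gamma'}$. It contains a fraction $1-2\gamma'+o(1)$ of all blocks. Define $s^G_\alpha$, $\rho^G$ and $m^G$ by averaging over $J\in G$ only.

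Hölder's inequality gives $|\rho^G-\rho|+|m^G-m|\le CW^{1/3}$. Furthermore, ${\bf s}^G-{\bf s}=\omega\sum_\tau\chi_\tau{\bf s}_\tau$ with bounded coefficients $\chi_\tau$. The algebra leading to (17) gives

$$({\bf s}^G-{\bf s})^2=\tfrac14(m^G-m)^2+\tfrac12\omega^2\sum_\tau\chi_\tau^2p_\tau-\omega^2\sum_{\tau\ne\tau'}\chi_\tau\chi_{\tau'}Q_{\tau\tau'}\le C(W^{2/3}+\omega m+Q).$$

Hence $\|s^G_\alpha-s_\alpha\|_\psi\to0$ for all four values of $\alpha$.

The field $s^G_\alpha$ contains only momenta with $|q_x|\le2\delta^{\gamma'}$. A translation by at most $\ell$ along $x$ therefore changes it by at most $2M\ell\delta^{\gamma'}\to0$ in the norm $\|\cdot\|_\psi$. The same argument works along $y$ with the blocks for which $Y_{J+1}\le\delta^{\gamma'}$, which again form a fraction $1-2\gamma'+o(1)$. Consequently $\|[s_\alpha]-s_\alpha\|_\psi\to0$.

Finally, $\mathbb Es_0^2\to\overline{\rho^2}/4$, and $\mathbb E{\bf s}^2\to\overline{m^2}/4$ by (17). Together with (21), this proves (7).

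For $u>u_+$ the trial state used in (20) is the polarized Fermi sea, whose energy does not depend on $U$. A ground state at any larger repulsion therefore satisfies (20) as well. Thus (B) holds with $(\rho,m)=(2,2)$ for all larger $U$, and in particular for every fixed $U>0$.

To prove (C), let $\Sigma=\{e<\mu\}$ be the polarized Fermi sea of density $n=2\nu$. By (3), $\mu/E_0\to4$. For small ${\bf q}=(q,0)$, consider the Slater determinant of the orthonormal orbitals

$$\cos\frac{\theta_{\bf k}}2\,|{\bf k}-{\bf q}/2,\uparrow\rangle+\sin\frac{\theta_{\bf k}}2\,|{\bf k}+{\bf q}/2,\downarrow\rangle,\qquad\cos\theta_{\bf k}=\frac{q\,\partial_xe_{\bf k}}{Un},\qquad{\bf k}\in\Sigma,$$

where $\partial_x=\partial/\partial k_x$. We write $\int_\Sigma$ for integration with the measure $d^2k/(2\pi)^2$. To order $q^2$, the kinetic energy per site exceeds that of the sea by $q^2\int_\Sigma[\partial_x^2e/8-(\partial_xe)^2/2Un]$. The interaction energy per site is $\frac U4[n^2-(\int_\Sigma\sin\theta)^2]$, which to the same order equals $q^2\int_\Sigma(\partial_xe)^2/4Un$. The total change is

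$$\frac{q^2}8\int_\Sigma\Big[\partial_x^2e-\frac{2(\partial_xe)^2}{Un}\Big]+O(q^4),\tag{22}$$

which is the usual random-phase spin stiffness (see, e.g., Ref. [12]).

At fixed $k_y$, the sea is the interval $4A\sin^2(k_x/2)<\xi$, with $A=\delta+2R\sin^2(k_y/2)$ and $\xi=\mu-E_0\sin^2(k_y/2)$. For $k_y\neq0$ and $\delta\to0$,

$$\int dk_x\,\partial_x^2e\simeq4\sqrt{A\xi},\qquad\int dk_x\,(\partial_xe)^2\simeq\tfrac83\sqrt A\,\xi^{3/2}.$$

For all $k_y$, both integrals are bounded in modulus by a constant times these expressions, so dominated convergence applies. Substitute $y=\cos(k_y/2)$ and use $\xi/E_0\to3+y^2$ and $Un=2uE_0$. Up to a positive factor, the coefficient of $q^2$ in (22) tends to

$$\int_0^1dy\,\sqrt{3+y^2}\,\Big[1-\frac{2(3+y^2)}{3u}\Big]=I-\frac2{3u}\Big(2+\frac94I\Big),\qquad I=1+\frac34\ln3 .$$

This is negative precisely for $u<u_s$. The ground-state energy per site is then strictly below that of the polarized sea. A sequence of states with $2S/N\to1$ cannot achieve this, because in the sector $S^z=S$ the kinetic energy of the up spins alone tends to at least that value. This proves (C).

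We conclude that, as $R\to1$, FM at the VH density sets in through a first-order transition at $U$ of order $t\sqrt{1-R}/\ln[1/(1-R)]$. The coexistence window, the polarization within it, and the local spin and charge correlations are all given exactly by (5)–(7). The saddle points were discarded in step 1) and play no role at this order, since the transition is driven by exchange between the many patches along the axes. They lie, however, at the ends of the arms that control the stiffness (22), and because $u_s>u_+$ there is a window in which the system is locally fully polarized but not saturated.

The corrections vanish only as a power of $1/\lambda$, so the theorem gives no guarantee at $R=0.94$. An uncontrolled extrapolation, with $\nu\approx0.197$ taken from Ref. [5], gives $U_+\approx2.6\,t$. This is compatible with the FM found there at $U=4t$.

Our zero-field results cover distances up to $\delta^{-1/2+\epsilon}$ and do not establish order at infinite distance. Nor do they exclude, below $u_-$, a moment that vanishes relative to $N$ as $R\to1$, such as the one suggested by the $T$-matrix argument of Ref. [5]. Whether $u_s$ is the exact threshold for saturation remains open, and deciding it requires control of spin textures on the scale $\delta^{-1/2}$.

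---

[1] E. C. Stoner, Proc. R. Soc. London A **165**, 372 (1938).

[2] J. Kanamori, Prog. Theor. Phys. **30**, 275 (1963).

[3] Y. Nagaoka, Phys. Rev. **147**, 392 (1966).

[4] A. Mielke, Phys. Lett. A **174**, 443 (1993); H. Tasaki, Phys. Rev. Lett. **75**, 4678 (1995); A. Tanaka and H. Tasaki, *ibid.* **98**, 116402 (2007).

[5] R. Hlubina, S. Sorella, and F. Guinea, Phys. Rev. Lett. **78**, 1343 (1997).

[6] R. Hlubina, Phys. Rev. B **59**, 9600 (1999).

[7] J. Wang and P. Pieri, arXiv:2606.16912. For the low-density route to FM, see also E. Müller-Hartmann, J. Low Temp. Phys. **99**, 349 (1995), and P. Pieri, S. Daul, D. Baeriswyl, M. Dzierzawa, and P. Fazekas, Phys. Rev. B **54**, 9250 (1996).

[8] C. Honerkamp and M. Salmhofer, Phys. Rev. Lett. **87**, 187004 (2001).

[9] P. A. Igoshev, M. A. Timirgazin, A. A. Katanin, A. K. Arzhnikov, and V. Yu. Irkhin, Phys. Rev. B **81**, 094407 (2010).

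[10] I. S. Tupitsyn, B. Currie, A. V. Chubukov, B. V. Svistunov, E. Kozik, and N. V. Prokof'ev, arXiv:2605.28761.

[11] V. Bach and J. Poelchau, J. Math. Phys. **38**, 2072 (1997); A. Giuliani, *ibid.* **48**, 023302 (2007); R. Seiringer and J. Yin, J. Stat. Phys. **131**, 1139 (2008).

[12] S. Pandey and A. Singh, arXiv:0706.3088.

[13] J. Feldman, J. Magnen, V. Rivasseau, and E. Trubowitz, Europhys. Lett. **24**, 437 (1993). Anisotropic sectors adapted to a saddle point appear in V. Rivasseau, J. Stat. Phys. **106**, 693 (2002).

[14] M. Rumin, Duke Math. J. **160**, 567 (2011).
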